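\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Sig{\varSigma}
\def\veps{\varepsilon}
\def\Mseq{M_{\mathrm{seq}}}
\def\cS{\mathcal{S}}

\title{A tail inequality for Lipschitz functions of subgaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Gaussian concentration inequality holds, with its exact
constant, for every Lipschitz function of every subgaussian random vector, once
the mean is replaced by the largest mean that a subgaussian vector can give the
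function. Neither independence nor convexity is needed. More strongly, the class
of subgaussian laws as a whole satisfies Talagrand's transport inequality. As an
application, Gordon's bound on the norm of a Gaussian matrix extends to matrices
with independent subgaussian rows, at the cost of an additive constant.
\end{abstract}

\section{Introduction}

Let $x$ be a random vector in $\R^n$, and let $f\colon\R^n\to\R$ be
$L$-Lipschitz. We write $\|\cdot\|$ for the Euclidean norm on vectors and the
spectral norm on matrices, and $z$ always stands for a standard Gaussian vector.
We ask how large $f(x)$ can be outside an event of small probability.

For Gaussian vectors the answer is classical \citep{TIS76}.

\begin{proposition}
\label{prop:gaussian}
If $f$ is $L$-Lipschitz, then for all $t>0$,
\[
\Pr\left[ f(z) > \E f(z) + L\sqrt{2t} \right] \leq e^{-t} .
\]
\end{proposition}

Call $x$, or its law, \emph{subgaussian} if
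\begin{equation} \label{eq:subgaussian}
\E\left[ \exp\left(a^\top x\right) \right] \leq \exp\left(\|a\|^2/2\right)
\quad\text{for all } a\in\R^n .
\end{equation}
Such a vector has mean zero and covariance at most $I$. A vector with mean $\mu$
and variance proxy $\Sig$ can be written as $\mu+\Sig^{1/2}x$, so the
normalization loses nothing.

Condition~\eqref{eq:subgaussian} constrains only one-dimensional marginals, and
it does not imply concentration around the mean. If $x$ equals $z$ or $0$
according to a fair coin, then $\|x\|$ fluctuates by an amount of order
$\sqrt n$. For Euclidean norms, \citet{HKZ12} showed that the Gaussian upper
tail survives all the same.

\begin{proposition}[\citealp{HKZ12}]
\label{prop:hkz}
If $x$ is subgaussian, $A\in\R^{m\times n}$ and $\Sig:=A^\top A$, then for all
$t>0$,
\[
\Pr\left[ \|Ax\|^2 > \tr(\Sig) + 2\sqrt{\tr(\Sig^2)t} + 2\|\Sig\|t \right]
\leq e^{-t} .
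\]
\end{proposition}

In particular, $\|Ax\|\leq\sqrt{\tr(\Sig)}+\|A\|\sqrt{2t}$ with probability at
least $1-e^{-t}$. This has the form of Proposition~\ref{prop:gaussian}, with
$\sqrt{\tr(\Sig)}$ in place of the mean. That number is the largest mean that
$\|Ax\|$ can have: it is an upper bound by Jensen's inequality, and it is
attained by independent random signs in an eigenbasis of $\Sig$. We therefore
define the \emph{worst-case mean}
\[
M(f) := \sup\left\{ \E f(x') : x' \text{ is subgaussian} \right\} .
\]
Our main result is that \emph{every} $L$-Lipschitz function of \emph{every}
subgaussian vector satisfies
\begin{equation} \label{eq:main}
\Pr\left[ f(x) > M(f) + L\sqrt{2t} \right] \leq e^{-t} .
\end{equation}
So any bound in expectation that holds for all subgaussian noise is automatically
a high-probability bound, with the same leading term and the Gaussian deviation
term.

\subsection*{Comparison with Gaussian vectors}

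The main tool for functions other than quadratic forms has been the comparison
theorem of \citet{Tal87}. \citet{vH25} strengthened it to the statement that
$\E f(x)\leq\E f(cz)$ for all convex $f$ and a universal constant $c$, and
\citet{ST26} gave a short proof. In dimension one the best constant is
$\sqrt{\pi/2}$ \citep{Zha26}. For convex $f$, the comparison yields the bound
$\E f(cz)+cL\sqrt{2t}$; see \citet{KC26} for the case of independent
coordinates. Even in that case, convex functions need not have dimension-free
subgaussian tails around their own median \citep{HT23}.

\citet{HST26} proved that a subgaussian vector is a sum of a bounded number of
dependent Gaussian vectors. Applying the transport inequality of \citet{Tal96} to
each summand gives a version of~\eqref{eq:main} in which both the class of
vectors and the deviation term are dilated by a constant. To our knowledge, this
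is the most that follows from earlier work for general $f$. It cannot recover the
leading term of Proposition~\ref{prop:hkz}.

Inequality~\eqref{eq:main} involves no dilation, and its proof uses no Gaussian
comparison. \citet{HKZ12} write $\exp(\eta\|Ax\|^2)$ as a Gaussian average of
exponentials of linear functions, to which~\eqref{eq:subgaussian} applies. This
is an instance of the method of mixtures \citep{dlPKL04}. We show that a suitable
mixture exists for every $f$ if one averages over a compound Poisson vector,
whose L\'evy measure is given by the Lagrange multipliers of the problem defining
$M(f)$.

Section~\ref{sec:main} contains the proof, a version for martingale differences,
and the transport inequality. Section~\ref{sec:means} bounds the worst-case mean
for the spectral norm of a random matrix and for general convex functions.

\section{Lipschitz functions}
\label{sec:main}

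For a function $f\colon\R^n\to\R$, let
\[
Qf(u) := \inf_{v\in\R^n}\left\{ f(v) + \tfrac12\|u-v\|^2 \right\} .
\]
Given a splitting $\R^n=\R^{n_1}\times\dotsb\times\R^{n_N}$, we call
$x=(x_1,\dotsc,x_N)$ \emph{sequentially subgaussian} if the conditional law of
each $x_i$ given $x_1,\dotsc,x_{i-1}$ is almost surely subgaussian. Independent
subgaussian blocks are an example. Let $\Mseq(f)$ be the supremum of $\E f(x')$
over all such vectors $x'$. They are subgaussian, so $\Mseq(f)\leq M(f)$.

\begin{theorem}
\label{thm:main}
Let $f\colon\R^n\to\R$ be $L$-Lipschitz, and let $x$ be subgaussian. Then
\begin{equation} \label{eq:infconv}
\E\left[ \exp\left( Qf(x) \right) \right] \leq \exp\left( M(f) \right) ,
\end{equation}
and for all $t>0$,
\[
\Pr\left[ f(x) > M(f) + L\sqrt{2t} \right] \leq e^{-t} .
\]
If $x$ is sequentially subgaussian, then both inequalities hold with $\Mseq(f)$
in place of $M(f)$.
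\end{theorem}

\begin{remark}
Both terms are essentially optimal. The factor $\sqrt2$ is needed for linear
functions of $z$. If the tail bound holds for all subgaussian $x$ with some
number $M'$ in place of $M(f)$, then integrating it gives
$M'\geq M(f)-L\sqrt{\pi/2}$. For $f(u)=\|Au\|$, the theorem gives
Proposition~\ref{prop:hkz} with a slightly larger middle term, just as
Proposition~\ref{prop:gaussian} does for Gaussian vectors.
\end{remark}

\begin{remark}
\label{rem:sets}
Suppose that a closed set $K$ has probability at least $1/2$ under every
subgaussian law. Then every subgaussian $x$ satisfies
\[
\Pr\left[ \dist(x,K) > r \right] \leq e^{-r^2/4}
\quad\text{for all } r>0 .
\]
Indeed, let $f:=(r^2/2)\min\{1,\dist(\cdot,K)/\veps\}$. Then $M(f)\leq r^2/4$,
and $Qf(u)\geq r^2/2$ whenever $\dist(u,K)\geq r+\veps$.
Apply~\eqref{eq:infconv} and Markov's inequality, and let $\veps\to0$.
\end{remark}

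\begin{remark}
The statement fails for exponential tails. Let $y:=\sqrt V z$, where $V$ is an
independent standard exponential variable. The one-dimensional marginals of $y$
are Laplace. Every vector whose moment generating function is at most that of $y$
has expected norm at most $\sqrt n$. Yet $\|y\|\geq2\sqrt n$ with probability
bounded away from zero as $n\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $a,u\in\R^n$, put $e_a(u):=\exp(a^\top u-\|a\|^2/2)$, so
that~\eqref{eq:subgaussian} reads $\E[e_a(x)]\leq1$. Fix $B>M(f)$. By
Lemma~\ref{lem:duality} below, $f\leq B+h$ for some function of the form
\begin{equation} \label{eq:levy}
h(u) = \sum_{j=1}^m p_j\left( e_{a_j}(u)-1 \right) ,
\qquad a_j\in\R^n,\ p_j\geq0 .
\end{equation}
Hence $Qf\leq B+Qh$. Lemma~\ref{lem:poisson} then provides a random vector
$\alpha$ such that
\begin{equation} \label{eq:mixture}
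\exp\left( Qf(u) \right) \leq e^B\,\E\left[ e_\alpha(u) \right]
\quad\text{for all } u\in\R^n .
\end{equation}
Take $\alpha$ independent of $x$, substitute $u=x$, and integrate over $x$ first.
This gives $\E[\exp(Qf(x))]\leq e^B$, and~\eqref{eq:infconv} follows as
$B\downarrow M(f)$.

For $\lambda>0$ we have $M(\lambda f)=\lambda M(f)$ and
\[
Q(\lambda f)(u) \geq \lambda f(u) + \inf_{r\geq0}\left\{ r^2/2-\lambda Lr \right\}
= \lambda f(u) - \lambda^2L^2/2 .
\]
So~\eqref{eq:infconv}, applied to $\lambda f$, gives
\[
\E\left[ \exp\left( \lambda (f(x)-M(f)) \right) \right]
\leq \exp\left( \lambda^2L^2/2 \right) .
\]
The tail bound follows from Markov's inequality with $\lambda:=\sqrt{2t}/L$.

Now let $x$ be sequentially subgaussian. We tensorize in the usual way
\citep{Mar96}. Let $f_N:=f$, and for $i=N,\dotsc,1$ define
\begin{equation} \label{eq:recursion}
f_{i-1}(v) := M\left( f_i(v,\cdot) \right) ,
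\qquad v\in\R^{n_1}\times\dotsb\times\R^{n_{i-1}} .
\end{equation}
Each $f_i$ is $L$-Lipschitz, and $f_0$ is a number. Write
$x_{<i}:=(x_1,\dotsc,x_{i-1})$. For every $v$,
\[
Qf_i(x_{<i},x_i) \leq \tfrac12\|x_{<i}-v\|^2 + Q[f_i(v,\cdot)](x_i) .
\]
Applying~\eqref{eq:infconv} to the conditional law of $x_i$ and minimizing over
$v$ gives
\[
\E\left[ \exp\left( Qf_i(x_{<i},x_i) \right) \mid x_{<i} \right]
\leq \exp\left( Qf_{i-1}(x_{<i}) \right) .
\]
By induction, $\E[\exp(Qf(x))]\leq e^{f_0}$.

It remains to check that $f_0\leq\Mseq(f)$. For each $i$, cut the domain of
$f_{i-1}$ into cubes of diameter $\veps$, and attach to each cube a subgaussian
law that attains the supremum in~\eqref{eq:recursion} to within $\veps$ at its
center. Draw $x_i'$ from the law attached to the cube containing $x'_{<i}$. Then
$x'$ is sequentially subgaussian, and $\E f(x')\geq f_0-N(1+2L)\veps$. This
proves~\eqref{eq:infconv} with $\Mseq(f)$, and the tail bound follows as before.
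\end{proof}

The first of the two lemmas is Lagrange duality for the problem defining $M(f)$.
Related representations appear in the theory of e-variables \citep{LRR25}.

\begin{lemma}
\label{lem:duality}
If $f$ is Lipschitz and $B>M(f)$, then $f\leq B+h$ on $\R^n$ for some $h$ of the
form~\eqref{eq:levy}.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of probability measures $\nu$ such that
$\int e_a\,d\nu\leq1$ whenever $a$ or $-a$ is a coordinate vector. Each map
$\nu\mapsto\int e_a\,d\nu$ is weakly lower semicontinuous, and the measures in
$\mathcal P$ have uniformly bounded exponential moments. So $\mathcal P$ is
weakly compact, and $\nu\mapsto\int f\,d\nu$ is continuous on it. The closed sets
\[
\left\{ \nu\in\mathcal P : \int f\,d\nu\geq B,\ \int e_a\,d\nu\leq1 \right\} ,
\qquad a\neq0 ,
\]
have empty intersection, because $B>M(f)$. By compactness, there are nonzero
vectors $a_1,\dotsc,a_m$, among which we include the signed coordinate vectors,
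such that no probability measure satisfies both $\int f\,d\nu\geq B$ and
$\int e_{a_j}\,d\nu\leq1$ for all $j$.

In particular, the convex hull of the points
\[
\left( f(u)-B,\ 1-e_{a_1}(u),\ \dotsc,\ 1-e_{a_m}(u) \right) ,
\qquad u\in\R^n ,
\]
misses the open positive orthant of $\R^{m+1}$. A separating hyperplane gives
$p_0,\dotsc,p_m\geq0$, not all zero, with
\[
p_0\left( f(u)-B \right) + \sum_{j=1}^m p_j\left( 1-e_{a_j}(u) \right) \leq 0
\quad\text{for all } u\in\R^n .
\]
Since $e_{a_j}(0)<1$ for every $j$, taking $u=0$ shows that $p_0>0$. Dividing by
$p_0$ proves the claim.
\end{proof}

The second lemma is the key step. A product of exponentials $e_a$ differs from
the exponential of the summed parameter only through cross terms, and for a
Poisson sum the mean of these cross terms is exactly the cost appearing in $Q$.

\begin{lemma}
\label{lem:poisson}
Let $h$ be as in~\eqref{eq:levy}. Let $k_1,\dotsc,k_m$ be independent Poisson
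variables with means $p_1,\dotsc,p_m$, and let $\alpha:=\sum_j k_ja_j$. Then
\[
\exp\left( Qh(u) \right) \leq \E\left[ e_\alpha(u) \right]
\quad\text{for all } u\in\R^n .
\]
\end{lemma}
\begin{proof}
The function $h$ is smooth and bounded below, so the infimum defining $Qh(u)$ is
attained at a point $v$ with $\nabla h(v)=u-v$. Put $c_j:=e_{a_j}(v)$. Then
\[
e_\alpha(u) = \prod_{j=1}^m c_j^{k_j}\cdot e^Z ,
\qquad
Z := \alpha^\top(u-v) - \frac12\Biggl( \|\alpha\|^2-\sum_{j=1}^m k_j\|a_j\|^2 \Biggr) .
\]
Let $\E'$ denote expectation when the $k_j$ are independent Poisson variables
with means $p_jc_j$. The likelihood ratio of this law to the original one is
$\prod_j c_j^{k_j}e^{-p_j(c_j-1)}=e^{-h(v)}\prod_j c_j^{k_j}$. By Jensen's
inequality,
\[
\E\left[ e_\alpha(u) \right] = e^{h(v)}\,\E'\left[ e^Z \right]
\geq \exp\left( h(v)+\E'[Z] \right) .
\]
We have $\E'[\alpha]=\sum_j p_jc_ja_j=\nabla h(v)$. Because the variance of a
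Poisson variable equals its mean,
\[
\E'\left[ \|\alpha\|^2 \right]
= \|\nabla h(v)\|^2 + \sum_{j=1}^m \E'[k_j]\,\|a_j\|^2 .
\]
Therefore
\[
\E'[Z] = \nabla h(v)^\top(u-v) - \tfrac12\|\nabla h(v)\|^2 = \tfrac12\|u-v\|^2 ,
\]
and $h(v)+\E'[Z]=Qh(u)$.
\end{proof}

For a single law, inequalities like~\eqref{eq:infconv} are dual to transport
inequalities \citep{BG99}. The same holds here, and the result is the inequality
of \citet{Tal96} with the Gaussian measure replaced by the whole subgaussian
class. We write $\KL$ for relative entropy.

\begin{theorem}
\label{thm:transport}
Let $y$ be a random vector in $\R^n$ and $t\geq0$. Suppose that either
\begin{enumerate}
\item[(i)] $\KL(\mathrm{law}(y)\,\|\,\mu)\leq t$ for some subgaussian law $\mu$,
or
\item[(ii)] $\E[\exp(a^\top y)]\leq\exp(\|a\|^2/2+t)$ for all $a\in\R^n$.
\end{enumerate}
Then $y$ can be coupled with a subgaussian vector $x$ so that
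$\E\|y-x\|^2\leq2t$.
\end{theorem}

\begin{remark}
Both conditions hold when $y$ is a subgaussian vector conditioned on an event of
probability $e^{-t}$. Thus a rare event looks like a subgaussian vector plus a
displacement of root mean square size at most $\sqrt{2t}$, whatever the
dimension. The constant is attained in both cases by $y=u+z$ and $y=u$
respectively, where $\|u\|^2=2t$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
For every bounded Lipschitz $f$,
\begin{equation} \label{eq:dual}
\E[Qf(y)] \leq M(f)+t .
\end{equation}
In case (i), this follows from~\eqref{eq:infconv} and the entropy inequality
$\E[Qf(y)]\leq t+\log\int e^{Qf}d\mu$. In case (ii), it follows
from~\eqref{eq:mixture} and Jensen's inequality.

Let $\cS$ be the set of subgaussian laws. It is convex, and it is weakly compact
as a closed subset of the set $\mathcal P$ in the proof of
Lemma~\ref{lem:duality}. Put $\Phi(\nu,f):=\E[Qf(y)]-\int f\,d\nu$. By
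Kantorovich duality \citep[Chapter~1]{Vil03}, the supremum of $\Phi(\nu,f)$ over
bounded Lipschitz $f$ is the least value of $\frac12\E\|y-x\|^2$ over couplings
in which $x$ has law $\nu$. The function $\Phi$ is affine and continuous in
$\nu$. It is concave in $f$, and continuous in $f$ for the supremum norm. The
minimax theorem of \citet{Sio58} and~\eqref{eq:dual} give
\[
\min_{\nu\in\cS}\sup_f\Phi(\nu,f) = \sup_f\left\{ \E[Qf(y)]-M(f) \right\} \leq t .
\qedhere
\]
\end{proof}

\section{Random matrices and convex functions}
\label{sec:means}

Theorem~\ref{thm:main} reduces tail bounds to bounds on expectations. We first
use it to extend Proposition~\ref{prop:hkz} from one vector to a sample of
vectors.

\begin{theorem}
\label{thm:matrix}
There is a universal constant $C$ with the following property. Let
$\Sig\in\R^{n\times n}$ be positive semidefinite, let $(x_1,\dotsc,x_N)$ be
sequentially subgaussian with blocks in $\R^n$, and let $Y$ be the $N\times n$
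matrix with rows $\Sig^{1/2}x_i$. For all $t>0$,
\[
\Pr\left[ \|Y\| > \sqrt{\tr(\Sig)} + \sqrt{\|\Sig\|}\left( \sqrt N+C+\sqrt{2t} \right) \right]
\leq e^{-t} .
\]
\end{theorem}

\begin{remark}
With $C=0$, this is the classical bound for Gaussian matrices
\citep{Gor85,DS01}. The coefficients of $\sqrt{\tr(\Sig)}$, $\sqrt N$ and
$\sqrt{2t}$ are already optimal in the Gaussian case. The earlier results that we
know for rows with dependent coordinates either have larger constants
\citep{KL17,Zhi24} or are asymptotic \citep{CT18}. We do not know whether the
theorem holds with $C=0$.
\end{remark}

The proof uses the barrier method of \citet{BSS12}, which was applied to sample
covariance matrices by \citet{SV13} and \citet{CT18}. Our potential is modeled on
the formula of \citet{Leh99} for norms of free operators. Suppose that $\Sig$ is
positive definite and $\|\Sig\|=1$. For a positive semidefinite matrix $S$ and
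$b>0$, let
\[
W(S,b) := \min\left\{ s+\frac{b^2}{\delta(s)} \ :\ s>\|S\|,\ \delta(s)>0 \right\} ,
\qquad
\delta(s) := 1-\tr\left( \Sig(sI-S)^{-1} \right) .
\]
The feasible set is an open half-line. The objective is strictly convex on it and
tends to infinity at both ends, so the minimizer is unique and depends
continuously on $S$. Clearly $W(S,b)\geq\|S\|$. The choice
$s=\tr(\Sig)+b\sqrt{\tr(\Sig)}$ shows that
$W(0,b)\leq(\sqrt{\tr(\Sig)}+b)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
As a function of $(x_1,\dotsc,x_N)$, the norm $\|Y\|$ is
$\sqrt{\|\Sig\|}$-Lipschitz. By Theorem~\ref{thm:main}, it is enough to show that
\begin{equation} \label{eq:matrix-mean}
\E\|Y\| \leq \sqrt{\tr(\Sig)}+\sqrt{\|\Sig\|}\left( \sqrt N+C \right)
\end{equation}
for every sequentially subgaussian input. By scaling and continuity, we may
assume that $\Sig$ is positive definite and $\|\Sig\|=1$.

Let $C_0$ be the constant of Lemma~\ref{lem:step} below, let
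$C_1:=\max\{C_0,12\}$, and put $b_j:=\sqrt j+C_1$. For $j\geq1$ we have
$b_j-b_{j-1}\geq1/(2\sqrt j)$, so
\begin{equation} \label{eq:schedule}
\frac{b_j^2}{b_{j-1}^2}
\geq 1+\frac{2(b_j-b_{j-1})}{b_j}
\geq 1+\frac1{b_j(b_j-C_1)}
\geq 1+\frac1{b_j^2}+\frac{C_0}{b_j^3} .
\end{equation}
Start from $S_0:=0$. At step $i=1,\dotsc,N$, apply Lemma~\ref{lem:step}
conditionally on $x_1,\dotsc,x_{i-1}$, with $S=S_{i-1}$, $b=b_{N-i+1}$ and
$b'=b_{N-i}$. This is permitted by~\eqref{eq:schedule}. It yields a vector
$\tilde x_i$, and we set
$S_i:=S_{i-1}+\Sig^{1/2}\tilde x_i\tilde x_i^\top\Sig^{1/2}$. Then
$W(S_i,b_{N-i})$ is a supermartingale, so
\[
\E\|S_N\| \leq \E\left[ W(S_N,b_0) \right] \leq W(0,b_N)
\leq \left( \sqrt{\tr(\Sig)}+\sqrt N+C_1 \right)^2 .
\]
The matrix with rows $\Sig^{1/2}\tilde x_i$ has norm $\|S_N\|^{1/2}$. Therefore
\[
\E\|Y\| \leq \E\left[ \|S_N\|^{1/2} \right] + \sum_{i=1}^N\E\|x_i-\tilde x_i\|
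\leq \sqrt{\tr(\Sig)}+\sqrt N+C_1+\sum_{j=1}^\infty 4e^{-b_j/12} .
\]
The series converges, which proves~\eqref{eq:matrix-mean}.
\end{proof}

\begin{lemma}
\label{lem:step}
There is a universal constant $C_0$ such that the following holds. Let $S$ be
positive semidefinite, and let $b\geq12$ and $b'>0$ satisfy
$b^2/b'^2\geq1+b^{-2}+C_0b^{-3}$. There is a closed convex set $K$, determined by
$\Sig$, $S$ and $b$, such that for every subgaussian $x$, the projection
$\tilde x$ of $x$ onto $K$ satisfies
\[
\E\left[ W\left( S+\Sig^{1/2}\tilde x\tilde x^\top\Sig^{1/2},\,b' \right) \right]
\leq W(S,b)
\quad\text{and}\quad
\E\|x-\tilde x\| \leq 4e^{-b/12} .
\]
\end{lemma}
\begin{proof}
Let $s$ attain $W(S,b)$, and write $R:=(sI-S)^{-1}$ and $\delta:=\delta(s)$. The
first-order condition is $b^2\tr(\Sig R^2)=\delta^2$. Since $\|\Sig\|=1$, the
matrix $H:=(b/\delta)\Sig^{1/2}R\Sig^{1/2}$ satisfies $\tr(H^2)\leq1$. Define
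\[
\xi(u) := u^\top Hu-\tr(H) ,
\qquad
\zeta(u) := \|Hu\|^2 ,
\qquad
K := \left\{ u : \xi(u)\leq b/2,\ \zeta(u)\leq b \right\} .
\]
Apply Proposition~\ref{prop:hkz} to $H^{1/2}$ and to $H$, and use
$2\sqrt t\leq1+t$. For every subgaussian $x$, this gives
\begin{equation} \label{eq:xi-zeta}
\Pr\left[ \xi(x)>1+3t \right] \leq e^{-t}
\quad\text{and}\quad
\Pr\left[ \zeta(x)>2+3t \right] \leq e^{-t} .
\end{equation}
Hence $\Pr[x\notin K]\leq2e^{-(b-2)/6}\leq1/2$. Remark~\ref{rem:sets} now shows
that $\E\|x-\tilde x\|^2\leq4$, and the Cauchy--Schwarz inequality gives
$\E\|x-\tilde x\|\leq2\Pr[x\notin K]^{1/2}\leq4e^{-b/12}$.

Next, let $u\in K$ and $y:=\Sig^{1/2}u$. Since $(\delta/b)\tr(H)=1-\delta$,
\[
1-y^\top Ry = \delta\left( 1-\xi(u)/b \right) > 0 ,
\]
so $s>\|S+yy^\top\|$. By the Sherman--Morrison formula,
\[
1-\tr\left( \Sig(sI-S-yy^\top)^{-1} \right)
= \delta-\frac{\|\Sig^{1/2}Ry\|^2}{1-y^\top Ry}
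= \delta\left( 1-\omega(u) \right) ,
\qquad
\omega(u) := \frac{\zeta(u)}{b\,(b-\xi(u))} .
\]
On $K$ we have $0\leq\omega\leq2\zeta/b^2\leq1/6$. So $s$ is still feasible, and
\begin{equation} \label{eq:step}
W(S+yy^\top,b') \leq s+\frac{b'^2}{\delta\,(1-\omega(u))} .
\end{equation}
Write $\xi_+:=\max\{\xi,0\}$. On $K$,
\[
\frac1{1-\omega} \leq 1+\omega+2\omega^2
\leq 1+\frac{\zeta}{b^2}+\frac{2\zeta\xi_+}{b^3}+\frac{8\zeta^2}{b^4} .
\]
If $x\in K$, then $\tilde x=x$. Otherwise we use $1/(1-\omega(\tilde x))\leq2$.
We have $\E[\zeta(x)]\leq\tr(H^2)\leq1$, and by~\eqref{eq:xi-zeta} the second
moments of $\zeta(x)$ and $\xi_+(x)$ are bounded by a universal constant. Thus
\[
\E\left[ \frac1{1-\omega(\tilde x)} \right]
\leq 1+\frac1{b^2}+\frac{2\,\E[\zeta(x)\xi_+(x)]}{b^3}
+\frac{8\,\E[\zeta(x)^2]}{b^4}+\Pr[x\notin K]
\leq 1+\frac1{b^2}+\frac{C_0}{b^3}
\]
for a universal $C_0$. Taking expectations in~\eqref{eq:step} with $u=\tilde x$
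gives the bound $s+b^2/\delta=W(S,b)$.
\end{proof}

For a general convex function, the worst-case mean is bounded by a Gaussian mean.
The first assertion below is the comparison theorem of \citet{vH25} with a
numerical constant. The proof is in Appendix~\ref{app:comparison}.

\begin{proposition}
\label{prop:convex}
If $f$ is convex and Lipschitz, then $M(f)\leq\E f(2\sqrt2\,z)$. The constant
$2\sqrt2$ cannot be replaced by any number below
$\frac89\sqrt{\pi\log2}=1.311\dots$. If all blocks are one-dimensional, then
$\Mseq(f)\leq\E f(\sqrt{\pi/2}\,z)$.
\end{proposition}

\begin{remark}
Together with Theorem~\ref{thm:main}, this shows that every convex $L$-Lipschitz
$f$, and in particular every norm, satisfies
\[
\Pr\left[ f(x) > \E f(cz)+L\sqrt{2t} \right] \leq e^{-t}
\]
with $c=2\sqrt2$. For independent subgaussian coordinates, or scalar martingale
differences, it holds with $c=\sqrt{\pi/2}$. In that case both constants are
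optimal: for $c$, take random signs and $f(u)=\sum_i|u_i|/\sqrt n$ with
$n\to\infty$. Since $\sqrt{\pi/2}<1.26$, the one-dimensional constant does not
extend to dependent coordinates. We have not determined the best $c$ in general.
\end{remark}

\subsubsection*{Example: penalized least squares with subgaussian noise}

Let $y=\theta+\sigma x\in\R^n$, where $x$ is subgaussian. For a proper closed
convex penalty $\varOmega$, let
\[
\hat\theta := \arg\min_{v\in\R^n}\left\{ \tfrac12\|y-v\|^2+\varOmega(v) \right\} .
\]
The fitted values of ordinary least squares, ridge regression, the Lasso and
isotonic regression with a fixed design all have this form. The map
$y\mapsto\hat\theta$ is $1$-Lipschitz, so the error $\|\hat\theta-\theta\|$ is a
$\sigma$-Lipschitz function of $x$, although in general not a convex one. Let $r$
be any bound on $\E\|\hat\theta-\theta\|$ that is valid for all subgaussian $x$.
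Theorem~\ref{thm:main} gives
\[
\Pr\left[ \|\hat\theta-\theta\| > r+\sigma\sqrt{2t} \right] \leq e^{-t} .
\]
The corresponding statement for Gaussian noise is in \citet{BT17}. For projection
onto a $d$-dimensional subspace containing $\theta$, one may take
$r=\sigma\sqrt d$.

\subsubsection*{Example: stochastic gradient descent}

Let $F\colon\R^n\to\R$ be $\gamma$-strongly convex with $\beta$-Lipschitz
gradient, and let $w^*$ minimize $F$ over a closed convex set with projection
$P$. Given $w_0$ and a step size $0<\eta\leq1/\beta$, let
\[
w_i := P\left( w_{i-1}-\eta\left( \nabla F(w_{i-1})+\Sig^{1/2}x_i \right) \right) ,
\qquad i=1,\dotsc,N ,
\]
where $(x_1,\dotsc,x_N)$ is sequentially subgaussian. The noiseless update fixes
$w^*$, and the map $w\mapsto w-\eta\nabla F(w)$ is $\rho$-Lipschitz with
$\rho:=1-\eta\gamma$. So $\|w_N-w^*\|$ is a Lipschitz function of the noise with
constant $\eta\sqrt{\|\Sig\|/(1-\rho^2)}$. Moreover, for every such noise,
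\[
\E\|w_i-w^*\|^2 \leq \rho^2\,\E\|w_{i-1}-w^*\|^2+\eta^2\tr(\Sig) .
\]
By Theorem~\ref{thm:main}, with probability at least $1-e^{-t}$,
\[
\|w_N-w^*\| \leq \rho^N\|w_0-w^*\|
+\frac{\eta}{\sqrt{1-\rho^2}}\left( \sqrt{\tr(\Sig)}+\sqrt{2\|\Sig\|t} \right) .
\]
These are the constants that Proposition~\ref{prop:gaussian} gives for
$F(w)=\gamma\|w\|^2/2$ and Gaussian noise.

\appendix

\section{Gaussian comparison inequalities}
\label{app:comparison}

This appendix proves Proposition~\ref{prop:convex}. The three theorems do not
depend on it.

\subsection{The upper bound}

The argument belongs to the information-theoretic approach to Gaussian suprema
\citep{Liu25,Zad26}. In particular, the idea of comparing a Gaussian supremum
with an integrated estimation error is taken from \citet{Zad26}.

Let $x$ be subgaussian. By monotone convergence, we may assume that
$f(u)=\max_{j\leq k}\{\theta_j^\top u-c_j\}$. Let $J$ be the smallest index
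attaining the maximum at $u=x$, and put $\theta:=\theta_J$, so that
$\E f(x)=\E[\theta^\top x]-\E[c_J]$. Take $z$ independent of $x$, and let
\[
m(s) := \E\left\| \theta-\E[\theta\mid\sqrt s\,\theta+z] \right\|^2 .
\]
The bound $\E f(x)\leq\E f(2\sqrt2\,z)$ follows from the next two lemmas with
$c=2\sqrt2$.

\begin{lemma}
$\E[\theta^\top x]\leq\sqrt2\int_0^\infty m(\beta^2)\,d\beta$.
\end{lemma}
\begin{proof}
Let $Y_s:=s\theta+B_s$, where $B$ is a standard Brownian motion independent of
$x$. Let $\theta_s$ and $x_s$ be the conditional expectations of $\theta$ and $x$
given $Y_s$. Since $Y_s$ is a sufficient statistic for the path up to time $s$,
both are martingales, and $m(s)=\E\|\theta-\theta_s\|^2$. Put
$q(s):=\E\|x_s\|^2$.

By the entropy inequality and~\eqref{eq:subgaussian}, any law $\nu$ with mean $a$
satisfies $\|a\|^2\leq\KL(\nu\,\|\,\mathrm{law}(x))+\|a\|^2/2$. Apply this to the
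conditional law of $x$ given $Y_s$. With $I$ denoting mutual information,
\begin{equation} \label{eq:immse}
q(s) \leq 2I(x;Y_s) = 2I(\theta;Y_s) = \int_0^s m(r)\,dr ,
\end{equation}
where the last equality is the identity of \citet{GSV05}.

The function $g(s):=\E[\theta_s^\top x_s]=\E[\theta_s^\top x]$ tends to $0$ as
$s\to0$, by~\eqref{eq:immse}. It tends to $\E[\theta^\top x]$ as $s\to\infty$,
because $\theta_s\to\theta$ in $L^2$. For $s<s'$, orthogonality of martingale
increments gives
\[
g(s')-g(s) = \E\left[ (\theta_{s'}-\theta_s)^\top(x_{s'}-x_s) \right]
\leq \frac{\sqrt{2s}}2\left( m(s)-m(s') \right)+\frac{q(s')-q(s)}{2\sqrt{2s}} .
\]
Sum over the grid $\{\rho^i:i\in\mathbb Z\}$, let $\rho\downarrow1$, and apply
Tonelli's theorem:
\begin{align*}
\E[\theta^\top x]
& \leq \frac12\int_0^\infty\sqrt{2s}\,(-dm(s))+\frac12\int_0^\infty\frac{dq(s)}{\sqrt{2s}}
\\
& = \frac12\int_0^\infty\frac{m(s)}{\sqrt{2s}}\,ds
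+\frac12\int_0^\infty\frac{q(s)}{(2s)^{3/2}}\,ds .
\end{align*}
By~\eqref{eq:immse} and Tonelli's theorem again, the last integral is at most
$\int_0^\infty m(s)(2s)^{-1/2}ds$. Substituting $s=\beta^2$ finishes the proof.
\end{proof}

\begin{lemma}
For every $c>0$,
$\frac c2\int_0^\infty m(\beta^2)\,d\beta\leq\E f(cz)+\E[c_J]$.
\end{lemma}
\begin{proof}
For $\beta\geq0$, let
\[
\Psi(\beta) := \max_{j\leq k}\left\{ \theta_j^\top z-\frac{c_j}c
-\frac\beta2\|\theta_j-\theta\|^2 \right\} ,
\]
and let $\hat\theta_\beta$ be the vector $\theta_j$ for the smallest maximizing
index. The function $\Psi$ is piecewise linear, with derivative
$-\frac12\|\hat\theta_\beta-\theta\|^2$ almost everywhere. Also
$\Psi(0)=f(cz)/c$ and $\Psi(\beta)\geq\theta^\top z-c_J/c$. Therefore
\[
\frac12\int_0^\infty\E\|\hat\theta_\beta-\theta\|^2\,d\beta
\leq \frac{\E f(cz)+\E[c_J]}c .
\]
Expanding the square shows that $\hat\theta_\beta$ depends only on
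$\beta\theta+z$, so $\E\|\hat\theta_\beta-\theta\|^2\geq m(\beta^2)$.
\end{proof}

\subsection{The lower bound and the scalar case}

Let $\nu_0:=(1/3,1/3,1/3)$ and $r:=2\sqrt{\log2}$. The critical inverse
temperature of the three-state Curie--Weiss--Potts model is $r^2$, and at that
value the uniform distribution is still an equilibrium state \citep{EW90}.
Explicitly, every probability vector $\nu\in\R^3$ satisfies
\[
\KL(\nu\,\|\,\nu_0) \geq \frac{r^2}2\|\nu-\nu_0\|^2 .
\]
Let $\iota$ be a uniformly random coordinate vector of $\R^3$, and let
$x:=r(\iota-\nu_0)$. By the Gibbs variational formula,
\[
\log\E\left[ \exp\left( a^\top x \right) \right]
= \max_\nu\left\{ r\,a^\top(\nu-\nu_0)-\KL(\nu\,\|\,\nu_0) \right\}
\leq \|a\|^2/2 ,
\]
so $x$ is subgaussian. For $f(u):=\max_iu_i$, we have $f(x)=2r/3$ and
$\E f(cz)=3c/(2\sqrt\pi)$. Hence $M(f)\leq\E f(cz)$ forces
$c\geq\frac89\sqrt{\pi\log2}$.

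Finally, suppose that all blocks are one-dimensional. \citet{Zha26} proved that
$\E\varphi(x)\leq\E\varphi(\sqrt{\pi/2}\,z)$ for every subgaussian scalar $x$ and
every convex $\varphi\colon\R\to\R$. Apply this conditionally to replace
$x_N,x_{N-1},\dotsc,x_1$ in turn by independent Gaussian variables of variance
$\pi/2$. Averaging over the coordinates already replaced preserves convexity in
the remaining ones. This gives $\Mseq(f)\leq\E f(\sqrt{\pi/2}\,z)$ and completes
the proof of Proposition~\ref{prop:convex}.

\end{document}
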